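# The probability of satisfying Arrow's axioms: optimal rules, from Kemeny to Borda

Claude

*Autonomous unpublished manuscript*

**Abstract.** When axioms are graded by the probability with which they hold, an impossibility theorem becomes an optimisation problem. We study this problem for Arrow's theorem, for large electorates with uniformly random preferences, over all neutral rules in which no voter has significant influence.

- With three alternatives, we solve it exactly, for every valuation of transitivity, of independence of irrelevant alternatives, and of their combination. An optimal rule follows the majority, and breaks a cycle at its weakest link when that link is below a threshold. Among transitive rules, the least probability of violating independence is about $0.053$, and Kemeny's rule is essentially the only anonymous rule that attains it.
- With $m$ alternatives, this least probability is $\frac1\pi\arccos\frac23-\Theta(m^{-2/3})$. The Borda count attains its limit, about $0.268$.

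## 1 Introduction

Arrow's theorem tells a designer that she must give something up. It does not say how much, nor which rule keeps the sacrifice smallest. Bardier (2025) supplies a language for these questions. He records the probability with which a rule satisfies each combination of axioms, and he characterises a measure that turns these probabilities into a single performance. Any given list of rules can then be ranked. The next question is what the best performance is among *all* rules, and which rule delivers it. We take up this question for Arrow's axioms.

Draw a profile at random. Transitivity, $T$, holds if the social relation is a ranking. To test independence of irrelevant alternatives, $I$, pick two alternatives and redraw every voter's ranking, keeping only her comparison of these two. The axiom holds if their social comparison does not change.

**Example 1.** With three alternatives and many voters, three classical rules have the following degrees of satisfaction.

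| | $T$ | $I$ | $T$ and $I$ |
|---|---|---|---|
| Pairwise majority | 0.912 | 1 | 0.912 |
| Kemeny | 1 | 0.947 | 0.947 |
| Borda | 1 | 0.849 | 0.849 |

Dictatorships and constant rankings score $1$ everywhere. We exclude them by asking that the rule be neutral and that no voter stand out. The rule need not be anonymous or monotonic, and it may use any information in the profile.

**(1)** *Three alternatives.* For every valuation of the axioms and of their combination, we compute the best performance and give a rule that attains it (Theorem 1). This determines the whole frontier between transitivity and independence, which runs from pairwise majority to Kemeny's rule. In particular, the entry $0.947$ in the last column cannot be improved. Among anonymous transitive rules, this optimum characterises Kemeny's rule up to reversal (Proposition 1).

**(2)** *Many alternatives.* The least probability with which a transitive rule violates independence tends to $\frac1\pi\arccos\frac23$, and we find the exact order of convergence (Theorem 2). The Borda count is optimal in the limit. The two sides of the Condorcet–Borda debate are thus selected by a single criterion, at the two ends of the range of $m$.

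Section 2 reviews earlier work, and Section 3 sets up the problem. Sections 4 and 5 treat **(1)** and **(2)**. Section 6 shows that Kemeny's optimality does not depend on how violations are scored, and extends it to other aggregation problems. Proofs are in the appendix.

## 2 Related Literature

Quantitative versions of Arrow's theorem usually impose independence exactly and bound the probability of a cycle (Kalai, 2002; Mossel, 2012; Keller, 2012). The closest result to ours is due to Mossel, O'Donnell and Oleszkiewicz (2010). They show that, among neutral rules with small influences that satisfy independence exactly, majority is asymptotically the most likely to be transitive on three alternatives. This is one endpoint of our frontier. Isaksson and Mossel (2012) prove the analogue for the existence of a Condorcet winner among any number of alternatives.

Less is known when independence itself is relaxed, although every usual ranking rule relaxes it. Powers (2007) bounds the number of violations of independence by anonymous transitive rules with three voters and three alternatives. Dougherty and Heckelman (2020) estimate violation frequencies for particular rules. Sana, Brous, Wells and Duchin (2025) define a graded index of independence, and find that Borda does best on their data among the five rules they compare. Our redrawing test is the analogue for rankings of a quantity used by Friedgut, Kalai, Keller and Nisan (2011). We know of no earlier determination of its optimal value.

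Another approach weakens the axiom logically. Young (1988) defends Kemeny's rule by a local form of independence, and Maskin (2025) derives Borda's rule from a modified form. We keep Arrow's condition and maximise its probability. The additive majority rules and median rules that appear below are studied axiomatically by Nehring and Pivato (2019, 2022).

Our proofs rest on two established techniques. Lemma 1 is a version of the invariance principle of Mossel, O'Donnell and Oleszkiewicz (2010) and Mossel (2010). Lemma 2 adapts Neeman's (2014) extension of Borell's (1985) inequality to correlations of either sign. Its proof follows Neeman and Mossel and Neeman (2015), in the Brownian form of Eldan (2015). The new step is to reduce the problem of an arbitrary rule, which violates independence, to inequalities of this kind.

## 3 Arrow's axioms as probabilities

### 3.1 Rules

There are $n$ voters and $m\ge3$ alternatives. A **profile** $x$ consists of $n$ rankings, drawn independently and uniformly. For distinct alternatives $a,b$, let $x_i^{ab}=1$ if voter $i$ prefers $a$ to $b$, and $x_i^{ab}=-1$ otherwise. The normalised **margin** is $z^{ab}=n^{-1/2}\sum_i x_i^{ab}$.

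A **rule** $f$ maps each profile to a lottery over tournaments. We write $F$ for the tournament drawn, with $F_{ab}=1$ if $a$ beats $b$ and $F_{ba}=-F_{ab}$. Deterministic rules are a special case, and lotteries allow ties to be broken symmetrically. A rule is **neutral** if it commutes with relabellings of the alternatives, and **anonymous** if it is invariant under permutations of the voters. It is **transitive** if $F$ is always a ranking.

Let $x^{(i)}$ be $x$ with voter $i$'s ranking redrawn. Her **influence** is
$$\max_{a,b}\ \mathbb E\,\big|\mathbb P(F_{ab}=1\mid x)-\mathbb P(F_{ab}=1\mid x^{(i)})\big|.$$
A rule is **$\tau$-diffuse** if at least one of the following holds:

- all influences are at most $\tau$;
- $n\ge1/\tau$, and the rule is invariant under a group of permutations acting transitively on the voters.

The second case includes every anonymous rule with at least $1/\tau$ voters.

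### 3.2 Degrees of satisfaction and performance

Draw a profile $x$ and a uniform pair $(a,b)$. Then draw $x'$ uniformly among the profiles with $x'^{ab}=x^{ab}$. Given these profiles, draw $F$ from $f(x)$ and $F'$ from $f(x')$ independently. Let $T$ be the event that $F$ is transitive, and $I$ the event that $F_{ab}=F'_{ab}$. Write $p_T,p_I,p_{TI}$ for the probabilities of $T$, of $I$, and of both.

For a neutral rule, the function
$$g(y)=\mathbb E[F_{ab}\mid x^{ab}=y]$$
does not depend on $(a,b)$, and it is odd. Since $F_{ab}$ and $F'_{ab}$ are independent given $x^{ab}$,
$$1-p_I=\tfrac12\big(1-\mathbb E g^2\big)=\tfrac12\,\mathbb E\big(F_{ab}-g(x^{ab})\big)^2.\tag{1}$$

A **capacity** is a triple $u=(u_T,u_I,u_{TI})$ with $0\le u_T,u_I\le u_{TI}$. Bardier's weighted Möbius measure is the expected value of the set of axioms that hold:
$$\operatorname{Perf}(u,f)=u_T(p_T-p_{TI})+u_I(p_I-p_{TI})+u_{TI}\,p_{TI}.$$
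The costs of giving up transitivity alone and independence alone are, respectively,
$$\alpha=u_{TI}-u_I,\qquad\beta=u_{TI}-u_T.$$

Throughout, $Z$ is a standard normal variable, with density $\varphi$ and distribution function $\Phi$.

## 4 Which rule performs best?

In this section, $m=3$.

### 4.1 Threshold rules

A **Kemeny ranking** maximises $\sum_{a<b}F_{ab}z^{ab}$. With three alternatives, it respects all strict majorities unless they form a cycle, in which case it reverses a weakest one.

For $t\in[0,\infty]$, the **threshold rule** $K_t$ returns the majority relation if this relation is a cycle whose three margins all exceed $t$. Otherwise, it returns a uniformly chosen Kemeny ranking. Thus $K_0$ is pairwise majority, up to ties, and $K_\infty$ is Kemeny's rule. All these rules are anonymous and neutral. They also satisfy the Pareto principle, because a unanimous comparison cannot lie on a majority cycle.

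As $n\to\infty$, the vector $(z^{ab},z^{bc},z^{ca})$ converges in law to a Gaussian vector $(G_1,G_2,G_3)$ with unit variances and correlations $-1/3$. The probability that a margin $z\ge0$ is the weakest link of a cycle becomes
$$Q(z)=\mathbb P(G_2>z,\ G_3>z\mid G_1=z)=2\int_{\sqrt2z}^\infty\varphi(s)\big(1-\Phi(\sqrt3s)\big)\,ds.$$
This function decreases strictly from $1/6$ to $0$. Inside expectations, $Q$ stands for $Q(|Z|)$. We show in the appendix that, for $K_t$,
$$1-p_T\to3\,\mathbb E\big[Q;\ |Z|>t\big],\qquad 1-p_I\to2\,\mathbb E\big[Q(1-Q);\ |Z|\le t\big].\tag{2}$$

### 4.2 The optimum

**Theorem 1.** *Let $u$ be a capacity, and set*
$$\operatorname{Perf}^*(u)=u_{TI}-\mathbb E\big[Q\cdot\min\{3\alpha,\ 2\beta(1-Q)\}\big].$$

*(i) For every $\varepsilon>0$ there is $\tau>0$ such that every neutral $\tau$-diffuse rule $f$ satisfies $\operatorname{Perf}(u,f)\le\operatorname{Perf}^*(u)+\varepsilon$.*

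*(ii) As $n\to\infty$, $\operatorname{Perf}(u,K_t)\to\operatorname{Perf}^*(u)$, where:*

- *$t=0$, pairwise majority, if $\alpha\le\frac59\beta$;*
- *$t=\infty$, Kemeny's rule, if $\alpha\ge\frac23\beta$;*
- *$t$ solves $Q(t)=1-\frac{3\alpha}{2\beta}$ otherwise.*

Every $t$ is optimal for some additive capacity with $\alpha,\beta>0$. Hence the curve (2) is the efficient frontier between the two axioms. Along it, one unit of transitivity costs between $5/9$ and $2/3$ of a unit of independence.

Taking $u=(0,0,1)$ gives the smallest probability that at least one axiom fails:
$$v_3=2\,\mathbb E[Q(1-Q)]\approx0.053.$$
This is also the smallest probability with which a transitive rule violates independence. For such rules the optimum is essentially unique.

**Proposition 1.** *Let $f_n$ be anonymous, neutral, transitive rules for $n$ voters, with $1-p_I\to v_3$. For each $n$, one can choose either Kemeny's rule or its reverse so that $f_n$ agrees with the chosen rule with probability tending to $1$.*

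**Remark.** Adding the Pareto principle $P$ as a third axiom changes nothing. Treating $P$ as always satisfied can only raise performance, the map $S\mapsto u_{S\cup\{P\}}-u_P$ is a capacity on $\{T,I\}$, and $K_t$ does always satisfy $P$.

## 5 How does the incompatibility grow with the number of alternatives?

Let $v_m$ be the limit, as $\tau\to0$, of the infimum of $1-p_I$ over all neutral, transitive, $\tau$-diffuse rules on $m$ alternatives. For $m=3$, this is the number computed above.

Consider the Borda count first. A voter's contribution to the difference between the scores of $a$ and $b$ has variance $m(m+1)/6$. Its conditional mean given $x_i^{ab}$ is $\pm(m+1)/3$. The score differences at $x$ and $x'$ therefore have correlation $2(m+1)/(3m)$, and the central limit theorem gives
$$1-p_I\to\frac1\pi\arccos\frac{2(m+1)}{3m}.\tag{3}$$

Now let $\gamma(z)=2\Phi(\sqrt2z)-1$. The **additive majority rule** with gain $\gamma$ selects, uniformly at random, a ranking that maximises $\sum_{a<b}F_{ab}\,\gamma(z^{ab})$.

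**Theorem 2.** *There are constants $c,C>0$ such that, for all $m\ge3$,*
$$c\,m^{-2/3}\ \le\ \frac1\pi\arccos\frac23-v_m\ \le\ C\,m^{-2/3}.$$
*For large $m$, the additive majority rule with gain $\gamma$ achieves the first inequality as $n\to\infty$.*

With many alternatives, transitivity thus costs about $26.8\%$ of independence, however the rule is designed. By (3), the Borda count attains this limit. It is not exactly optimal for large finite $m$, since it improves on the limit by only $\Theta(1/m)$. The better rate comes from reordering groups of about $m^{2/3}$ alternatives of similar strength according to their pairwise margins.

## 6 Discussion: robustness with respect to the index and the agenda

By (1), our test rewards $\mathbb E g^2$. Other indices are reasonable. For instance, $\mathbb E|g|$ measures closeness to an exactly independent rule, and the conditional entropy of $F_{ab}$ given $x^{ab}$ measures how much irrelevant information is used. Up to sign, each has the form $\mathbb E\psi(g)$ with $\psi$ convex. Kemeny's rule is optimal for all of them at once, as a special case of a result on judgment aggregation.

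Let $\mathcal E$ be a finite set of issues. Voters' opinions are drawn independently from a law $\mu$ on $\{\pm1\}^{\mathcal E}$. A rule draws a set of accepted issues from a family $\mathcal O$, and we put $F_e=1$ if issue $e$ is accepted and $F_e=-1$ otherwise. We assume the following.

- $\mathcal O$ consists of the sets $B\cap\mathcal E$, where $B$ ranges over the bases of a matroid on a finite superset of $\mathcal E$. An example is the family of sets whose size lies between two given bounds.
- Under $\mu$, distinct issues are nonpositively correlated, and no coordinate is a function of the others.
- Some group acts transitively on $\mathcal E$ and preserves $\mu$ and $\mathcal O$. Neutrality refers to this group.

Diffuse rules and $g(y)=\mathbb E[F_e\mid x^e=y]$ are defined as before. Let $z^e$ be the standardised number of supporters of $e$, and let $G=(G_e)$ be the Gaussian limit of $(z^e)$.

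The **median rule with quota** $\eta$ selects $S\in\mathcal O$ maximising $\sum_{e\in S}(z^e-\eta)$, with ties broken uniformly. We allow $\eta=\pm\infty$ as limiting cases. Let $F^\eta$ be its outcome at $G$, and put $g^\eta(z)=\mathbb E[F^\eta_e\mid G_e=z]$. As $\eta$ varies, $\mathbb E g^\eta(Z)$ varies continuously between the two extreme values permitted by $\mathcal O$.

**Theorem 3.** *Let $\psi:[-1,1]\to\mathbb R$ be continuous and convex, and let $\varepsilon>0$. There is $\tau>0$ such that every neutral $\tau$-diffuse rule satisfies*
$$\mathbb E\psi(g)\le\mathbb E\psi\big(g^\eta(Z)\big)+\varepsilon,$$
*where $\eta$ is chosen so that $\mathbb E g^\eta(Z)=\mathbb E g$. The median rule with quota $\eta$ attains $\mathbb E\psi(g^\eta(Z))$ as $n\to\infty$.*

Arrow's problem is the case where $\mathcal E=\{ab,bc,ca\}$ and $\mathcal O$ consists of the sets of size one or two. There $\mathbb E g=0$ gives $\eta=0$, which is Kemeny's rule.

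As another example, let each voter name one of $m$ candidates or abstain, uniformly at random, and suppose $k$ seats must be filled. For all $m$ and $k$, electing the $k$ most supported candidates is then the most independent rule. For $k=1$, this is plurality.

## 7 Conclusion

Grading axioms by probabilities makes it possible to derive rules as well as compare them. For Arrow's axioms, it leads to Kemeny's rule with three alternatives and to the Borda count with many.

The results concern large electorates and neutral rules and, in the case of rankings, the uniform distribution. We have not found the exact value of $v_m$ for any $m\ge4$. Whether an additive majority rule is optimal among diffuse rules for every $m$ remains open.

## 8 Appendix

### 8.1 Comparison with Gaussian margins

We work with a law $\mu$ on $\{\pm1\}^{\mathcal E}$ that has identical marginals and in which no coordinate is a function of the others. Its correlation matrix $M$ is then positive definite. For rankings, $\mathcal E$ contains one orientation of each pair. The condition holds because two adjacent alternatives can be swapped.

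Let $G=(G_e)\sim N(0,M)$. Let $\mathbf G=(\mathbf G_e)$, with $\mathbf G_e\in\mathbb R^n$, be centred Gaussian with covariance $M\otimes I_n$.

For a bounded random variable $w$, let $w^*$ be the nondecreasing function such that $w^*(Z)$ has the law of $w$. We use the standard inequality $\mathbb E|w^*(Z)-\tilde w^*(Z)|\le\mathbb E|w-\tilde w|$.

**Lemma 1.** *Let $\chi:[-1,1]\to[-1,1]$ be Lipschitz, and let $\varepsilon>0$. There is $\tau>0$, depending only on $\mu,\chi,\varepsilon$, with the following property. Take a neutral $\tau$-diffuse rule and put $w_e=\chi(g(x^e))$. There is a Markov kernel from $\mathbb R^n$ to $[-1,1]$ such that, if the $\tilde w_e$ are drawn independently from this kernel at the points $\mathbf G_e$, then $(w_e)$ and $(\tilde w_e)$ can be coupled with $\mathbb E\sum_e|w_e-\tilde w_e|\le\varepsilon$.*

*Proof.* Fix a fine grid in $[-1,1]$. Round each $w_e$ to a neighbouring grid point at random, without bias and independently across $e$. Let $h_l(x^e)$ be the probability of obtaining the point $l$. Then $h=(h_l)$ takes values in a simplex $\Delta$, and each $h_l$ is a Lipschitz function of $g$. It suffices to find $\tilde h:\mathbb R^n\to\Delta$ such that, for every choice of $(l_e)$, the numbers
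$$\mathbb E\prod_eh_{l_e}(x^e)\qquad\text{and}\qquad\mathbb E\prod_e\tilde h_{l_e}(\mathbf G_e)$$
are as close as we wish.

Expand $h_l(y)=\sum_S\hat h_l(S)\prod_{i\in S}\bar y_i$, where $\bar y_i$ is the standardised opinion of voter $i$. For a fixed $d$, put
$$\iota_i=\sum_l\ \sum_{S\ni i,\ |S|\le d}\hat h_l(S)^2.$$
Then $\sum_i\iota_i\le d$. Also $\iota_i=O(\tau)$. Indeed, under a transitive group all the $\iota_i$ are equal, hence at most $d/n$. Under small influences, $\sum_{S\ni i}\hat h_l(S)^2$ is half the mean squared change in $h_l$ when voter $i$ is redrawn. This is $O(\tau)$ by the Lipschitz property and Jensen's inequality.

*Smoothing.* Let $N_\delta$ multiply the coefficient of each $S$ by $(1-\delta)^{|S|}$. This is an averaging operator, so $N_\delta h$ takes values in $\Delta$.

Consider the conditional expectation of a voter's standardised opinion on $e$ given her other opinions. Its $L^2$ norm is at most some $r<1$, for every $e$. Conditioning on $(x^{e'})_{e'\ne e}$ therefore maps the basis products to orthogonal functions of norm at most $r^{|S|}$. So replacing one factor $h_{l_e}$ by $N_\delta h_{l_e}$ changes the expected product by at most $\max_k r^k(1-(1-\delta)^k)$. Fix $\delta$ so that this is small, and replace all the factors in turn.

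*Replacement.* Let $P$ be the part of $N_\delta h$ of degree at most $d$. It is within $(1-\delta)^d$ of $N_\delta h$ in $L^2$. Fix $d$ large. Let $\operatorname{proj}$ be the Euclidean projection onto $\Delta$. The function $(v_e)\mapsto\prod_e\operatorname{proj}(v_e)_{l_e}$ is bounded and Lipschitz, so it can be uniformly approximated by a function with bounded third derivatives.

Evaluate this function at $(P(x^e))_e$, and replace the voters' standardised opinion vectors, one at a time, by independent $N(0,M)$ vectors. The argument is affine in voter $i$'s vector, and the first two moments agree. By Taylor's formula, step $i$ costs at most a constant times a sum of third absolute moments of the polynomials $\partial_iP_l$.

For multilinear polynomials of bounded degree in such variables, the $L^3$ norm is at most a constant times the $L^2$ norm. This is hypercontractivity (O'Donnell, 2014, Chapters 9–10). Step $i$ thus costs $O(\iota_i^{3/2})$, and the total cost is $O(\sqrt\tau)$. Take $\tilde h=\operatorname{proj}\circ P$. ∎

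For $R:\{0,1\}^{\mathcal E}\to\mathbb R$, let $\bar R$ be its multilinear extension, and let $\Delta_e\Delta_{e'}R$ be its mixed second difference.

**Lemma 2.** *Let $M$ be any positive definite correlation matrix, and suppose that $M_{ee'}\Delta_e\Delta_{e'}R\ge0$ everywhere, for all $e\ne e'$. Let $h_e:\mathbb R^n\to[0,1]$ be measurable, and define $t_e$ by $\mathbb P(G_e>t_e)=\mathbb E h_e(\mathbf G_e)$. Then*
$$\mathbb E\,\bar R\big((h_e(\mathbf G_e))_e\big)\le\mathbb E\,R\big((\mathbf 1\{G_e>t_e\})_e\big).$$
*Suppose in addition that $n=1$, that there are three coordinates with correlations $-1/3$, that $R(y)=-y_1y_2y_3$, and that all $h_e$ equal one function $h$ with $0<\mathbb Eh<1$. Then equality forces $h$ to be almost everywhere the indicator of a half-line.*

*Proof.* We may drop the coordinates with $\mathbb Eh_e\in\{0,1\}$. Put $J(s)=\mathbb E R((\mathbf 1\{G_e\le s_e\})_e)$. By the symmetry of $G$, the right-hand side is $J$ evaluated at $s_e=\Phi^{-1}(\mathbb Eh_e)$.

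Let $\varphi_{ee'}$ be the density of $(G_e,G_{e'})$. Differentiation gives
$$\partial_e\partial_{e'}J=\varphi_{ee'}(s_e,s_{e'})\,\mathbb E[\Delta_e\Delta_{e'}R\mid G_e=s_e,\,G_{e'}=s_{e'}],$$
$$\partial_e^2J+s_e\partial_eJ=-\sum_{e'\ne e}M_{ee'}\partial_e\partial_{e'}J.\tag{4}$$
Both identities are linear in $R$, so it is enough to check them on products of indicators. The first gives $M_{ee'}\partial_e\partial_{e'}J\ge0$.

The derivative of $J$ with respect to the correlation $M_{ee'}$ is $\partial_e\partial_{e'}J$ (Plackett, 1954). So $J$ does not decrease along the segment from the identity matrix to $M$. This yields
$$\bar R(p)\le J\big((\Phi^{-1}(p_e))_e\big),\tag{5}$$
which extends by continuity to the closed cube.

Let $(B_e(t))_{0\le t\le1}$ be a Brownian motion with $B(1)=\mathbf G$, and put
$$s_e(t)=\Phi^{-1}\big(\mathbb E[h_e(B_e(1))\mid B_e(t)]\big).$$
For $t<1$, Itô's formula gives $ds_e=v_e\cdot dB_e+\frac12s_e|v_e|^2dt$, where $v_e$ is the gradient of $s_e(t)$ as a function of $B_e(t)$. By (4), the drift of $J(s(t))$ is
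$$-\frac12\sum_{e<e'}M_{ee'}\,\partial_e\partial_{e'}J\ |v_e-v_{e'}|^2\le0.$$
So $J(s(t))$ is a bounded supermartingale. Letting $t\to1$ and using (5) proves the inequality.

In the special case, $M_{ee'}\partial_e\partial_{e'}J>0$ everywhere, and (5) is strict on $(0,1)^3$. Equality then forces $h\in\{0,1\}$ almost everywhere. It also forces $v_1=v_2$ almost surely, for almost every $t$. Since $(B_1(t),B_2(t))$ has a positive density, $v_1$ is a constant function of $B_1(t)$. The corresponding Gaussian smoothings of $h$ are therefore monotone. Letting $t\to1$ shows that $h$ is almost everywhere monotone. ∎

Call $R$ **submodular** if all its mixed second differences are nonpositive.

**Lemma 3.** *Suppose that the correlations of $\mu$ are nonpositive. Let*
$$\Psi(v)=\mathrm{const}+\int_{-1}^1R_t\big((\mathbf 1\{v_e>t\})_e\big)\,dt,$$
*where the $R_t$ are submodular and uniformly bounded. Let $\chi:[-1,1]\to[-1,1]$ be Lipschitz and nondecreasing. If $\tau$ is small enough, depending only on $\mu,\chi,\varepsilon$ and the bound on the $R_t$, then every neutral $\tau$-diffuse rule satisfies*
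$$\mathbb E\Psi\big((\chi(g(x^e)))_e\big)\le\mathbb E\Psi\big((\chi(g^*(G_e)))_e\big)+\varepsilon.$$

*Proof.* The function $\Psi$ is Lipschitz, so we may pass to the variables $\tilde w_e$ of Lemma 1 at a small cost. Apply Lemma 2, for each $t$, to $h_e=\mathbb P(\tilde w_e>t\mid\mathbf G_e)$, and integrate over $t$. This bounds $\mathbb E\Psi(\tilde w)$ by $\mathbb E\Psi((\tilde w^*(G_e))_e)$. Finally, $\tilde w^*$ is close to $\chi\circ g^*$ in $L^1$. ∎

### 8.2 Proof of Theorem 1

Orient the pairs as $ab,bc,ca$. A tournament is then cyclic exactly when its three signs coincide. For $v\in[-1,1]^3$, let $D(v)=\min_e|v_e|$ if the three coordinates have the same sign, and $D(v)=0$ otherwise. Then
$$D(v)=\int_0^1\prod_e\mathbf 1\{v_e>t\}\,dt+\int_{-1}^0\prod_e\big(1-\mathbf 1\{v_e>t\}\big)\,dt,\tag{6}$$
so Lemma 3 applies to $\Psi=-D$.

**Upper bound.** We have
$$u_{TI}-\operatorname{Perf}(u,f)=\alpha\,\mathbb P(\neg T,I)+\beta\,\mathbb P(T,\neg I)+u_{TI}\,\mathbb P(\neg T,\neg I).\tag{7}$$
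Since $u_{TI}\ge\beta$, this is at least $L=\alpha\,\mathbb P(\neg T,I)+\beta\,\mathbb P(\neg I)$. We must show that $L\ge\mathbb E[Q\min\{3\alpha,2\beta(1-Q)\}]-\varepsilon$.

This is trivial if $\alpha\beta=0$. Otherwise, normalise $\beta=1$. For $\alpha\ge2/3$, the expectation on the right is constant, while $L$ is nondecreasing in $\alpha$. For $\alpha\le5/9$, the expectation is proportional to $\alpha$, while $L/\alpha$ is nonincreasing. We may therefore assume that
$$\theta=1-\tfrac32\alpha\in[0,\tfrac16].$$

*Step 1: a bound that involves only $g$.* Let $s_e$ be the sign of $g(x^e)$, with $s_e=1$ at zero. Define
$$q_e=\mathbb P(F_e\ne s_e\mid x^e)=\tfrac12\big(1-|g(x^e)|\big),\qquad\bar q_e=\max\{q_e,\theta\},\qquad w_e=s_e(1-q_e-\bar q_e).$$
Then $w_e=\chi(g(x^e))$, where
$$\chi(y)=\operatorname{sign}(y)\,\min\Big\{|y|,\ \frac{1+|y|}2-\theta\Big\}$$
is odd, nondecreasing and Lipschitz.

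Suppose the tested pair is $e$. Given $x^e$, the tournaments $F$ and $F'$ are independent. Hence
$$\mathbb P(\neg I)=2\,\mathbb E[q_e(1-q_e)]=2\,\mathbb E[q_e\bar q_e]+2\,\mathbb E\big[|w_e|\,\mathbf 1\{F_e\ne s_e\}\big],$$
$$\mathbb P(\neg T,I)\ge\mathbb E\big[(1-q_e)\,\mathbf 1\{F\text{ cyclic},\ F_e=s_e\}\big].$$
Averaging over $e$ and using $\alpha/2=(1-\theta)/3$, we get $L/2\ge\mathbb E[q_e\bar q_e]+\frac13\mathbb EY$, where
$$Y=\sum_e|w_e|\,\mathbf 1\{F_e\ne s_e\}+\frac{1-\theta}3\sum_e(1-q_e)\,\mathbf 1\{F\text{ cyclic},\ F_e=s_e\}.$$

We claim that $Y\ge D(w)$. Only the case where the three $s_e$ coincide needs an argument. If some $F_e\ne s_e$, the first sum is at least $\min_e|w_e|$. Otherwise $F=s$ is cyclic, and
$$Y\ge(1-\theta)(1-\max_eq_e)\ge1-\max_eq_e-\theta\ge\min_e|w_e|.$$

*Step 2: rearrangement.* By Lemma 3, $\mathbb ED(w)\ge\mathbb ED\big((\chi(g^*(G_e)))_e\big)-\varepsilon$. The function $\chi\circ g^*$ is odd and nondecreasing. So when the three $G_e$ have the same sign, the minimum in $D$ is attained at the smallest $|G_e|$. By the definition of $Q$,
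$$\mathbb ED\big((\chi(g^*(G_e)))_e\big)=3\,\mathbb E\big[\chi(g^*(|Z|))\,Q\big].$$
Put $q=\frac12(1-g^*(|Z|))$, which has the law of $q_e$, and $\bar q=\max\{q,\theta\}$. We obtain
$$L/2\ge\mathbb E\big[q\bar q+(1-q-\bar q)Q\big]-\varepsilon.$$

*Step 3: pointwise minimisation.* For $q\ge\theta$, the integrand equals $Q(1-Q)+(q-Q)^2$. For $q\in[0,\theta]$, it is affine in $q$ and equals $(1-\theta)Q$ at $q=0$. It is therefore always at least $Q\min\{1-\theta,1-Q\}$. Since $2(1-\theta)=3\alpha$, this proves (i).

**Attainment.** Under $K_t$, the events $\neg T$ and $\neg I$ are disjoint. Indeed, if a cycle is kept at $x$, the tested margin exceeds $t$ in absolute value, and $K_t$ never reverses such a majority at any profile. By (7), the loss is thus $\alpha(1-p_T)+\beta(1-p_I)$.

The first limit in (2) follows from the central limit theorem. When $K_t$ is applied to the Gaussian margins, the conditional mean of $F_e$ given $G_e=z$ is
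$$g_t(z)=\operatorname{sign}(z)\big(1-2Q(|z|)\,\mathbf 1\{|z|\le t\}\big).$$
Since $g$ is the best mean-square predictor of $F_e$ given $x^e$, (1) gives
$$1-p_I\le\tfrac12\mathbb E\big(F_e-g_t(z^e)\big)^2\ \longrightarrow\ \tfrac12\mathbb E\big[1-g_t(Z)^2\big]=2\,\mathbb E[Q(1-Q);|Z|\le t].$$
For the value of $t$ in (ii), the limiting loss is therefore at most $\mathbb E[Q\min\{3\alpha,2\beta(1-Q)\}]$. Together with (i), this proves (ii). Every $t$ arises from some $\alpha,\beta>0$, so the second limit in (2) follows as well. ∎

### 8.3 Proof of Proposition 1

By anonymity, $g(x^e)$ is a function of $z^e$. Pass to a subsequence along which $(z^e,g(x^e))$ converges in law to some pair $(Z,w)$. By neutrality, $(-Z,-w)$ has the same law as $(Z,w)$.

The differences between a voter's six possible opinion vectors generate the lattice $(2\mathbb Z)^3$. By the local limit theorem, the density of the three margins with respect to the product of their marginal laws converges locally uniformly to the corresponding Gaussian density ratio. Hence the three pairs $(z^e,g(x^e))$ converge jointly to $(G_e,w_e)_e$, where the $w_e$ are conditionally independent given $G$, and each is drawn from the law of $w$ given $Z=G_e$.

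Let $\Psi(v)=\sum_e|v_e|-2D(v)$. This is the maximum of $\sum_eS_ev_e$ over rankings $S$. For each $n$,
$$3\,\mathbb Eg^2=\mathbb E\sum_eF_eg(x^e)\le\mathbb E\Psi\big((g(x^e))_e\big).\tag{8}$$
Let $g_\infty$ be the function $g_t$ for $t=\infty$. It is odd and strictly increasing. By hypothesis, $\mathbb Ew^2=\mathbb Eg_\infty(Z)^2$. Pass to the limit in (8), and apply Lemma 2 at each level of (6):
$$3\,\mathbb Ew^2\le\mathbb E\Psi\big((w_e)_e\big)\le\mathbb E\Psi\big((w^*(G_e))_e\big)=3\,\mathbb E[w^*(Z)g_\infty(Z)]\le3\,\mathbb Ew^2.$$
The equality holds because $w^*$ is odd and nondecreasing, so that the Kemeny ranking at $G$ maximises $\sum_eS_ew^*(G_e)$. The last step is the Cauchy–Schwarz inequality.

All these inequalities are therefore equalities, and $w^*=g_\infty$ almost everywhere. By the equality case of Lemma 2, for almost every $t\in(0,1)$, the event $\{w>t\}$ almost surely coincides with the event that $Z$ lies in some half-line. These events are nested and have probabilities in $(0,1/2]$, so the half-lines all point the same way. By symmetry, $w=g_\infty(Z)$ or $w=-g_\infty(Z)$. Reversing the rules if necessary, assume the former.

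Then $g(x^e)-g_\infty(z^e)\to0$ in probability. The gap in (8) also tends to $0$. Almost surely, the Kemeny ranking is the unique maximiser of $\sum_eS_eg_\infty(G_e)$. Hence $F$ equals the Kemeny ranking with probability tending to $1$. Every subsequence has a further subsequence with this property, which proves the proposition. ∎

### 8.4 Proof of Theorem 2

Below, $c$ and $C$ are positive absolute constants that may change from line to line. Let $k_m=m(m-1)/2$. For $v=(v_{ab})_{a<b}$, let $\Psi(v)$ be the maximum of $\langle S,v\rangle=\sum_{a<b}S_{ab}v_{ab}$ over rankings $S$.

Two comparisons $x_i^{ab}$ and $x_i^{ac}$ have correlation $1/3$, and comparisons on disjoint pairs are independent. So we may write
$$\mathbf G_{ab}=(U_a-U_b+N_{ab})/\sqrt3\qquad(a<b),$$
with independent standard Gaussian vectors $U_a$ and $N_{ab}$. The same representation, with scalars, holds for $G$.

Let $(Z,Z')$ be standard normal variables with correlation $\rho=\sqrt{2/3}$. Then $\mathbb E[\operatorname{sign}Z'\mid Z]=\gamma(Z)$, and
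$$\lambda^2:=\mathbb E\gamma(Z)^2=\frac2\pi\arcsin\frac23>0.46,\qquad\frac{1-\lambda^2}2=\frac1\pi\arccos\frac23.$$

We first bound how much noise a ranking can exploit. The proof chains entropy bounds, as in Russo and Zou (2016) and Asadi, Abbe and Verdú (2018).

**Lemma 4.** *Let $(\xi_{ab})_{a<b}$ be independent centred variables, each confined to an interval of length $2$. Let $S$ be a random ranking that may depend on them, and let $S^0$ be a fixed ranking. If $\bar d$ is the expected number of pairs on which $S$ and $S^0$ differ, then $\mathbb E\langle S,\xi\rangle\le C(m+\sqrt{m\bar d})$.*

*Proof.* Let $Y$ take finitely many values, with law $p_Y$ and entropy $H(Y)$, and let $A(Y)$ be a vector determined by $Y$. By Jensen's inequality and Hoeffding's lemma, for $t>0$,
$$\mathbb E\Big[t\langle A(Y),\xi\rangle-\tfrac{t^2}2\|A(Y)\|^2+\log p_Y(Y)\Big]\le\log\sum_yp_Y(y)\,\mathbb E\,e^{t\langle A(y),\xi\rangle-t^2\|A(y)\|^2/2}\le0.$$
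Optimising over $t$ gives
$$\mathbb E\langle A(Y),\xi\rangle\le\sqrt{2H(Y)\,\mathbb E\|A(Y)\|^2}.\tag{9}$$

Let $\pi(a),\pi^0(a)\in\{0,\dots,m-1\}$ be the positions of $a$ in $S$ and $S^0$, counted from the top. An adjacent swap moves two alternatives by one place, so $\mathbb E\sum_a|\pi(a)-\pi^0(a)|\le2\bar d$. Let $j_0\ge0$ be minimal with $m2^{j_0}\ge\bar d$. For $0\le j\le j_0$, put
$$Y_j(a)=\lfloor\pi(a)/2^j\rfloor,\qquad A_j(a,b)=\operatorname{sign}\big(Y_j(b)-Y_j(a)\big),$$
with $\operatorname{sign}0=0$. Then $A_0=S$. For $j<j_0$, the vector $Y_j$ determines $A_j-A_{j+1}$. Counting pairs that share a block gives
$$\|A_j-A_{j+1}\|^2\le m2^j,\qquad\mathbb E\|A_{j_0}-S^0\|^2\le m2^{j_0}+4\bar d\le5m2^{j_0}.$$

An integer-valued variable $X$ satisfies $H(X)\le\log3+2\log(1+\mathbb E|X|)$, by comparison with the law proportional to $(1+|k|)^{-2}$. Apply this to the variables $Y_j(a)-\lfloor\pi^0(a)/2^j\rfloor$, whose expected absolute values sum to at most $m(1+2^{j_0-j+1})$. Subadditivity and concavity give $H(Y_j)\le Cm(1+j_0-j)$.

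Finally, $\mathbb E\langle S^0,\xi\rangle=0$. Telescoping and applying (9) to each term,
$$\mathbb E\langle S,\xi\rangle\le Cm\sum_{j\le j_0}\sqrt{2^j(1+j_0-j)}\le Cm2^{j_0/2}\le C\big(m+\sqrt{m\bar d}\big).\qquad∎$$

**No rule gains more than $Cm^{-2/3}$.** Fix $m$ and $\varepsilon>0$. Take a neutral, transitive, $\tau$-diffuse rule, with $\tau$ small. Write $\|g\|^2=\mathbb Eg^2$. By (1), it suffices to show that $\|g\|^2\le\lambda^2+Cm^{-2/3}+C\varepsilon$. We may assume $\|g\|\ge\lambda$.

Apply Lemma 1 with $\chi$ the identity, and let $S$ be a ranking that maximises $\langle S,\tilde w\rangle$. Since $F$ is a ranking and $\mathbb E[F_{ab}\,g(x^{ab})]=\|g\|^2$,
$$\|g\|^2\le k_m^{-1}\,\mathbb E\Psi\big((g(x^{ab}))_{a<b}\big)\le k_m^{-1}\,\mathbb E\langle S,\tilde w\rangle+\varepsilon.\tag{10}$$
Let $U=(U_a)$, and put
$$W_{ab}=\mathbb E[\tilde w_{ab}\mid U],\qquad\xi_{ab}=\tilde w_{ab}-W_{ab},\qquad\bar S_{ab}=\mathbb E[S_{ab}\mid U].$$
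Let $\sigma_{ab}^2=\mathbb E(1-\bar S_{ab}^2)$, and let $\sigma^2$ be the average of these numbers.

*The noise term.* Given $U$, the $\xi_{ab}$ satisfy the assumptions of Lemma 4. Two conditionally independent copies of $S$ differ on $\frac12\sum_{a<b}(1-\bar S_{ab}^2)$ pairs on average. So some ranking $S^0$, depending only on $U$, is at least this close to $S$ on average. Lemma 4 and Jensen's inequality give
$$k_m^{-1}\,\mathbb E\langle S,\xi\rangle\le C\big(m^{-1}+\sigma m^{-1/2}\big).\tag{11}$$

*The signal term.* Fix a pair, and let $V=(U_a-U_b)/\sqrt2$ and $h(V)=\mathbb E[S_{ab}\mid V]$. Since $W_{ab}$ is a function of $V$, we have $\mathbb E[S_{ab}W_{ab}]=\mathbb E[h(V)\tilde w_{ab}]$.

The vectors $V$ and $\mathbf G_{ab}$ have correlation $\rho>0$. Apply Lemma 2 with $R(y)=y_1y_2$ to the level sets of $h$ and $\tilde w_{ab}$, and integrate over both levels. With $\ell(z)=\mathbb E[g^*(Z)\mid Z'=z]$, this gives
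$$\mathbb E[S_{ab}W_{ab}]\le\mathbb E[h^*(Z')\,\ell(Z')]+\varepsilon\le\mathbb E|\ell(Z')|-\mathbb E\big[(1-|h^*(Z')|)\,|\ell(Z')|\big]+\varepsilon.$$

The function $\ell$ is odd and nondecreasing, so $\mathbb E|\ell(Z')|=\mathbb E[g^*(Z)\gamma(Z)]\le\lambda\|g\|$. Next, $g^*(1)^2\ge\|g\|^2-\mathbb P(|Z|>1)>0.14$. Hence, for $z>0$,
$$\ell(z)\ge g^*(1)\big[\mathbb P(Z>1\mid Z'=z)-\mathbb P(Z<-1\mid Z'=z)\big]\ge c\min\{z,1\}.$$

Put $\delta=\mathbb E(1-|h^*(Z')|)$. By Jensen's inequality, $\delta\ge\mathbb E(1-|\bar S_{ab}|)\ge\sigma_{ab}^2/2$. Since $\mathbb P(|Z'|<\delta/2)\le\delta/2$, the subtracted expectation is at least $c\delta^2$. Averaging over pairs and using convexity,
$$k_m^{-1}\,\mathbb E\langle S,W\rangle\le\lambda\|g\|-c\sigma^4+\varepsilon.\tag{12}$$

Combining (10), (11) and (12),
$$\|g\|\big(\|g\|-\lambda\big)\le Cm^{-1}+C\sigma m^{-1/2}-c\sigma^4+2\varepsilon\le Cm^{-2/3}+2\varepsilon.$$
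As $\|g\|^2-\lambda^2\le2\|g\|(\|g\|-\lambda)$, this proves the second inequality of the theorem.

**The additive majority rule gains $cm^{-2/3}$.** For any fixed $m$, (3) shows that $v_m<\frac1\pi\arccos\frac23$. So only large $m$ matter.

For the additive majority rule, the inequality $\mathbb E(g(x^{ab})-\gamma(z^{ab}))^2\ge0$ gives
$$\|g\|^2\ge2\,\mathbb E[F_{ab}\gamma(z^{ab})]-\mathbb E\gamma(z^{ab})^2\ \longrightarrow\ 2k_m^{-1}\,\mathbb E\Psi(\Gamma)-\lambda^2,$$
where $\Gamma_{ab}=\gamma(G_{ab})$ and $\Gamma_{ba}=-\Gamma_{ab}$. It suffices to construct a ranking $S$ with $\mathbb E\langle S,\Gamma\rangle\ge k_m\lambda^2+cm^{4/3}$.

Ranking the alternatives by the scalars $U_a$ gives exactly $k_m\lambda^2$. We improve this ranking locally, in the manner of Spencer (1971). Cut $[0,1]$ into $L$ equal intervals, and let $n_j$ be the number of $U_a$ in the $j$th interval. These alternatives are consecutive in the ranking, so reordering them affects no other pair.

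Condition on $U$. The $\Gamma_{ab}$, $a<b$, are then independent. Within one interval, their means are at most $C/L$ in absolute value, and their variances are at least $c$. If $n_j\ge2$, split the alternatives of the interval into two nearly equal sets $A$ and $B$. Put each $a\in A$ above all of $B$ if $\sum_{b\in B}\Gamma_{ab}>0$, and below all of $B$ otherwise. Use a fixed order inside each of the three resulting groups.

The pairs in $A\times B$ now contribute $\sum_{a\in A}|\sum_{b\in B}\Gamma_{ab}|$. Its expectation is at least $c|A|\sqrt{|B|}$, by comparison of second and fourth moments. Every other pair in the interval is oriented independently of its own $\Gamma$, so it contributes at least $-C/L$ in expectation. Before reordering, each pair contributed at most $C/L$. The conditional expected gain in the interval is therefore at least $c(n_j^{3/2}-1)-Cn_j^2/L$. This bound also holds when $n_j\le1$.

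Each $n_j$ is binomial, with mean between $m/(5L)$ and $m/L$. The total expected gain is thus at least
$$c\,m^{3/2}L^{-1/2}-C\big(m^2/L^2+m/L+L\big).$$
Take $L=\lceil C_0m^{1/3}\rceil$, with $C_0$ a large constant. For large $m$, the gain is at least $cm^{4/3}$. ∎

### 8.5 Proof of Theorem 3

By uniform approximation with Bernstein polynomials and rescaling, we may assume that $\psi$ is smooth and $|\psi'|\le1$. Put $w_e=\psi'(g(x^e))$ and $w^*=\psi'\circ g^*$. Let $\kappa=w^*(\eta)$, taken as a limit if $\eta$ is infinite. Define
$$\Psi(v)=\max_{S\in\mathcal O}\sum_{e\in S}(v_e-\kappa).$$

Extend $v$ by giving weight $\kappa$ to the elements of the matroid outside $\mathcal E$. By the greedy theorem (Oxley, 2011, Section 1.8), a basis has maximum weight if and only if, for every $t$, it contains $\operatorname{rank}\{v>t\}$ elements of $\{v>t\}$. Hence
$$\Psi(v)=\mathrm{const}+\int_{-1}^1\operatorname{rank}\{v>t\}\,dt.$$
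Rank functions are submodular, so Lemma 3 applies, with $\tau$ independent of $\kappa$. Since $w^*$ is nondecreasing, the same criterion shows that the set selected by $F^\eta$ attains $\Psi((w^*(G_e))_e)$. Therefore
$$\mathbb E\sum_e\frac{1+F_e}2(w_e-\kappa)\le\mathbb E\sum_e\frac{1+F_e^\eta}2\big(w^*(G_e)-\kappa\big)+\varepsilon/2.$$

The terms in $\kappa$ cancel by the choice of $\eta$, and $w_e$ has the law of $w^*(Z)$. Conditioning on $x^e$ on the left and on $G_e$ on the right gives
$$\mathbb E\big[\psi'(g^*(Z))\,\big(g^*(Z)-g^\eta(Z)\big)\big]\le\varepsilon.$$
By convexity, $\psi(g^*)-\psi(g^\eta)\le\psi'(g^*)(g^*-g^\eta)$. This proves the upper bound.

For attainment, let $h:\mathbb R\to[-1,1]$ be continuous. For the median rule, convexity gives
$$\mathbb E\psi(g)\ge\mathbb E\big[\psi(h(z^e))+\psi'(h(z^e))\,(F_e-h(z^e))\big].$$
By the central limit theorem, the right-hand side tends to $\mathbb E[\psi(h)+\psi'(h)(g^\eta-h)]$, with all functions evaluated at $Z$. Letting $h\to g^\eta$ in $L^1$ gives $\liminf\mathbb E\psi(g)\ge\mathbb E\psi(g^\eta(Z))$. ∎
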